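# Slow manifolds under stable Lévy noise from one boundary value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan, Hu, Liu and Duan proved that a slow–fast system driven by α‑stable noise has a Lipschitz slow manifold, that this manifold tracks every orbit exponentially, and that it converges in distribution to a critical manifold. We give a short, elementary proof. We compare solutions with approximate solutions by means of two scalar differential inequalities. Existence and tracking are then the same limit of a two‑point boundary value problem, taken with two choices of the right endpoint. The Lipschitz bound and the singular limit are instances of one further estimate.

## 1. Introduction

Consider the system

$$
dx=f_1(x,y)\,dt,\qquad dy=\varepsilon^{-1}f_2(x,y)\,dt+\sigma\varepsilon^{-1/\alpha}\,d\omega(t) \tag{1}
$$

on $\mathbb R^{n_1}\times\mathbb R^{n_2}$, where $f_1=Sx+g_1(x,y)$ and $f_2=Fy+g_2(x,y)$. The noise $\omega$ is a two‑sided strictly $\alpha$‑stable Lévy process with $1<\alpha<2$. We write $|\cdot|$ for Euclidean and operator norms, and $\|(x,y)\|=|x|+|y|$. The hypotheses are those of [1], with $a=-\gamma_f$ and $b=\gamma_s$ in its notation.

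- **(A1)** There are $a,b>0$ with $|e^{St}|\le e^{bt}$ for $t\le0$ and $|e^{Ft}|\le e^{-at}$ for $t\ge0$.
- **(A2)** There is $K>0$ with $|g_i(z)-g_i(z')|\le K\|z-z'\|$ for $i=1,2$.
- **(A3)** $c:=a-K>0$.

Fix $\gamma\in(0,c)$ and put

$$
\rho(\varepsilon)=\frac K{a-\gamma}+\frac{\varepsilon K}{\gamma+\varepsilon b}.
$$

Then $\rho(\varepsilon)<1$ for all small $\varepsilon\ge0$.

### Known results and proofs

Yuan, Hu, Liu and Duan [1, Theorems 1–5] prove the following for small $\varepsilon$.

- System (1) has a random invariant graph over $\mathbb R^{n_1}$ with Lipschitz constant at most $K/((a-\gamma)(1-\rho))$.
- Every orbit $z$ is tracked by an orbit $\bar z$ on the graph: $\|z(t)-\bar z(t)\|\le(1-\rho)^{-1}e^{-\gamma t/\varepsilon}\|z(0)-\bar z(0)\|$ for $t\ge0$.
- If $g_1$ is bounded, the graph converges in distribution to a critical manifold, with error $O(\varepsilon)$.

They also give a first‑order expansion in $\varepsilon$ [1, Theorem 6]. For Brownian noise, results of this kind are due to Schmalfuß and Schneider [2] and to Fu, Liu and Duan [3]. There are two standard methods of proof.

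*The Lyapunov–Perron method.* In [1, 3] one conjugates by an Ornstein–Uhlenbeck process and passes to integral equations in weighted Banach spaces. One contraction gives the manifold, a second gives tracking, and a separate computation gives the singular limit. Zelik [4, §§2.2–2.4], following Miklavčič [5], gives a streamlined deterministic version. Czaja, Kalita and Oliveira‑Sousa [6] give a recent nonautonomous version with refined constants.

*The cone method.* This was developed by Smith, Mallet‑Paret and Sell, Robinson and Romanov [7–10], among others; see also [11]. A concise version is that of Kostianko and Zelik [12, Theorem 3.1]. After establishing cone and squeezing properties, one solves a boundary value problem by invariance of domain. A uniform bound on the fast component shows that its solutions form a Cauchy family, and the limits form the manifold. Tracking requires a second approximation, by orbits on the finished manifold.

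### What is new

The contribution is a simpler proof, based on two observations.

1. **Existence and tracking need only one construction.** We extend a given orbit into the past by switching off the drift. We then take the true solution that has the same $y$ as this path at time $-N$ and the same $x$ at time $T$. One bound holds uniformly in $N$ and $T$. The choice $T=0$ gives existence, and $T=N$ gives tracking.
2. **The remaining estimates are one estimate.** Uniqueness, the Lipschitz bound, the $O(\varepsilon)$ limit and the expansion all come from inserting a suitable path into inequality (10) below.

The proof needs no function space, Lyapunov–Perron equation, graph transform, Cauchy estimate or topological degree. It also needs no Ornstein–Uhlenbeck conjugation, which appears only when we translate the result into the notation of [1]. The tools are basic ODE theory, the Bolzano–Weierstrass theorem, and the fact that the identity plus a contraction maps $\mathbb R^{n_2}$ onto itself.

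Several ingredients are borrowed. Cone functionals and the boundary value problem come from the cone method, and quadratic cone inequalities with forcing appear in [12, §4]. Extending an orbit into the past as an approximate solution is a device from [4, §2.3]. The Lipschitz constant $\ell$ below satisfies the same equation as the constant in [6, Theorem 3.1].

The argument also gives slightly more than [1]. The constants are optimal. Tracking holds whenever $\rho<1$, without the further smallness condition used in [1]. Finally, $g_1$ need not be bounded.

## 2. Statement

Let $\Omega$ be the set of càdlàg paths $\omega:\mathbb R\to\mathbb R^{n_2}$ with $\omega(0)=0$ and at most linear growth. Since $\alpha>1$, it has full measure by the strong law of large numbers [13, Theorem 36.5]. It is invariant under the maps

$$
\theta_t\omega=\omega(t+\cdot)-\omega(t),\qquad \omega_\varepsilon=\varepsilon^{-1/\alpha}\omega(\varepsilon\,\cdot),
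$$

both of which preserve the law of $\omega$.

A path $z$ solves (1) if and only if $z(\varepsilon\,\cdot)$ solves

$$
dx=\varepsilon f_1(x,y)\,dt,\qquad dy=f_2(x,y)\,dt+\sigma\,d\omega(t) \tag{2}
$$

with $\omega_\varepsilon$ in place of $\omega$. We work with (2), which also makes sense for $\varepsilon=0$.

For fixed $\omega$, (2) is an ODE for $(x,y-\sigma\omega)$ whose right side is globally Lipschitz in the unknown. Its solutions exist uniquely on $\mathbb R$, and depend continuously on the data and measurably on $\omega$.

Call a path $z$ **slow** if $\|z(t)\|=O(e^{-\gamma t})$ as $t\to-\infty$.

To define the constants, assume $\rho(\varepsilon)<1$ and put

$$
k=\varepsilon(K-b),\qquad q(\nu)=(\nu-c)(\nu-k)+\varepsilon K^2 .
$$

Since $q(\gamma)=-(a-\gamma)(\gamma+\varepsilon b)(1-\rho)<0$, the polynomial $q$ has real roots $\mu<\gamma<\lambda$. Put $\ell=K/(c-\mu)$, so that $0<\ell<K/(c-\gamma)$. The relations $\lambda+\mu=c+k$ and $(c-\lambda)(c-\mu)=\varepsilon K^2$ give

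$$
c-\mu=\lambda-k=\frac K\ell,\qquad c-\lambda=\mu-k=\varepsilon K\ell,\qquad \varepsilon\ell^2=\frac{c-\lambda}{c-\mu}<1. \tag{3}
$$

**Theorem.** *Assume (A1)–(A3). Let $\varepsilon\ge0$ satisfy $\rho(\varepsilon)<1$. Then the following hold for (2), for every $\omega\in\Omega$.*

**(a) Manifold.** *For each $x_0$ there is exactly one slow solution with $x(0)=x_0$. Denote its value $y(0)$ by $H_\varepsilon(\omega,x_0)$. Then $H_\varepsilon$ is measurable in $\omega$ and $\ell$‑Lipschitz in $x_0$. For every $t\in\mathbb R$, the time‑$t$ solution map carries the graph of $H_\varepsilon(\omega,\cdot)$ onto the graph of $H_\varepsilon(\theta_t\omega,\cdot)$.*

**(b) Tracking.** *For every solution $z=(x,y)$ there is a slow solution $\bar z=(\bar x,\bar y)$ with*

$$
\|z(t)-\bar z(t)\|\le(1+\varepsilon\ell)\,e^{-\lambda t}\,|y(0)-\bar y(0)|,\qquad t\ge0 .
$$

**(c) Singular limit.** *As $\varepsilon\to0$, $H_\varepsilon(\omega,x_0)=H_0(\omega,x_0)+O(\varepsilon)$. If $g_1$ is bounded, the error is at most $\varepsilon\ell\lambda^{-1}(|Sx_0|+\sup|g_1|)$.*

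**(d) Expansion.** *If $g_2$ has a Lipschitz derivative, then*

$$
H_\varepsilon(\omega,x_0)=H_0(\omega,x_0)+\varepsilon h^1(\omega,x_0)+O(\varepsilon^2),
$$

*with $h^1$ given by (11).*

Theorem 6 of [1] uses derivatives of $g_2$ without stating a smoothness hypothesis. Section 5 shows that some hypothesis like the one in (d) is necessary.

## 3. Proof

### Step 1. Two scalar inequalities

A **test path** is a path $p=(p_1,p_2)$ such that $p-(0,\sigma\omega)$ is locally Lipschitz. Its **defects**

$$
r_1=|p_1'-\varepsilon f_1(p)|,\qquad r_2=|(p_2-\sigma\omega)'-f_2(p)|
$$

are defined almost everywhere. Solutions are the test paths with zero defects. For a solution $z=(x,y)$ and a test path $p$, put

$$
U=|x-p_1|,\qquad V=|y-p_2|,\qquad P=V-\ell U,\qquad R=U-\varepsilon\ell V .
$$

The noise cancels in $z-p$, so these functions are locally Lipschitz.

Differentiating (A1) at $t=0$ gives $\langle Su,u\rangle\ge b|u|^2$ and $\langle Fv,v\rangle\le-a|v|^2$. Together with (A2), this yields

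$$
U'\ge-kU-\varepsilon KV-r_1,\qquad V'\le KU-cV+r_2\qquad\text{a.e.} \tag{4}
$$

At a zero of $U$ or $V$, the derivative of that function vanishes if it exists, so (4) holds there too. Taking linear combinations,

$$
\begin{aligned}
P'&\le (K+k\ell)U-(c-\varepsilon K\ell)V+\ell r_1+r_2,\\
R'&\ge-(k+\varepsilon K\ell)U+\varepsilon(c\ell-K)V-r_1-\varepsilon\ell r_2 .
\end{aligned}
$$

By (3), the terms in $U$ and $V$ add up to $-\lambda P$ and $-\mu R$ respectively. Hence

$$
(e^{\lambda t}P)'\le e^{\lambda t}(\ell r_1+r_2),\qquad (e^{\mu t}R)'\ge-e^{\mu t}(r_1+\varepsilon\ell r_2). \tag{5}
$$

Thus $P$ is bounded above in terms of its past, and $R$ in terms of its future. Upper bounds for both control $z-p$, because $\varepsilon\ell^2<1$ and

$$
(1-\varepsilon\ell^2)\,\|z-p\|=(1+\varepsilon\ell)P+(1+\ell)R. \tag{6}
$$

### Step 2. The boundary value problem

**Lemma.** *For $s<T$, there is a solution of (2) with any prescribed values of $y(s)$ and $x(T)$.*

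*Proof.* Fix $x(T)$, and let $Y_t(\eta)$ be the value $y(t)$ of the solution with $y(T)=\eta$. We must show that $Y_s$ is onto.

Compare the solutions for $\eta$ and $\eta'$. Here $P(T)=|\eta-\eta'|$, so (5) gives

$$
|Y_t(\eta)-Y_t(\eta')|\ge P(t)\ge e^{\lambda(T-t)}P(T)\ge|\eta-\eta'|,\qquad t\le T. \tag{7}
$$

By Gronwall's inequality, the difference of the two solutions is at most a constant times $|\eta-\eta'|$ on $[s,T]$. Hence so is its derivative. Therefore $\operatorname{Lip}(Y_{t'}-Y_t)\le C|t'-t|$ for $t,t'\in[s,T]$.

Suppose that $Y_t$ is onto and $C|t'-t|\le\frac12$. By (7), $Y_t$ has a 1‑Lipschitz inverse. So

$$
Y_{t'}\circ Y_t^{-1}=I+(Y_{t'}-Y_t)\circ Y_t^{-1}
$$

is the identity plus a contraction, and $Y_{t'}$ is onto. Starting from $Y_T=I$, we reach $s$ in finitely many steps. ∎

### Step 3. Existence and tracking

Let $z=(x,y)$ be any solution, and define the slow test path

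$$
p(t)=\begin{cases}z(0)+(0,\sigma\omega(t)),&t\le0,\\ z(t),&t\ge0.\end{cases}
$$

Its defects vanish for $t>0$. For $t<0$ they grow at most linearly, so $\ell r_1+r_2$ and $r_1+\varepsilon\ell r_2$ are at most $Ce^{-\gamma t}$ for some $C$.

For $N\ge1$ and $T\ge0$, the Lemma gives a solution $z_{N,T}$ whose $y$‑component agrees with $p_2$ at time $-N$ and whose $x$‑component agrees with $p_1$ at time $T$. For the pair $(z_{N,T},p)$ we therefore have $P(-N)\le0$ and $R(T)\le0$.

Integrate the first inequality of (5) forward from $-N$, and the second backward from $T$. We get

$$
R\le0\quad\text{on }[0,T], \tag{8}
$$

and, for $-N\le t\le0$,

$$
P(t)\le C\!\int_{-N}^t\! e^{\lambda(s-t)-\gamma s}\,ds\le\frac{Ce^{-\gamma t}}{\lambda-\gamma},\qquad
R(t)\le C\!\int_t^0\! e^{\mu(s-t)-\gamma s}\,ds\le\frac{Ce^{-\gamma t}}{\gamma-\mu}.
$$

By (6), there is a constant $C'$, independent of $N$ and $T$, such that

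$$
\|z_{N,T}(t)-p(t)\|\le C'e^{-\gamma t},\qquad -N\le t\le0. \tag{9}
$$

So for any choice of $T_N\ge0$, the points $z_{N,T_N}(0)$ are bounded. Along a subsequence they converge, and the solutions then converge locally uniformly to a solution $\bar z$. By (9), $\bar z$ is slow.

**Take $T_N=0$.** Then $\bar x(0)=x(0)$. Since $x(0)$ is arbitrary, there is a slow solution over every $x_0$.

**Take $T_N=N$.** Then (8) passes to the limit, so the pair $(\bar z,z)$ satisfies $U\le\varepsilon\ell V$ on $[0,\infty)$. There (4) and (3) give

$$
V'\le(\varepsilon K\ell-c)V=-\lambda V.
$$

Hence $U+V\le(1+\varepsilon\ell)e^{-\lambda t}V(0)$, which is (b).

### Step 4. The defect estimate and the rest of (a)

Let $z$ be a slow solution and $p$ a slow test path. Since $\lambda>\gamma$, we have $e^{\lambda t}P(t)\to0$ as $t\to-\infty$. Integrating the first inequality of (5) gives

$$
|y(0)-p_2(0)|\le\ell\,|x(0)-p_1(0)|+\int_{-\infty}^0e^{\lambda t}(\ell r_1+r_2)\,dt. \tag{10}
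$$

*Uniqueness and Lipschitz bound.* Take for $p$ a second slow solution. The integral in (10) vanishes, and both claims follow.

*Invariance.* A path $z$ is a slow solution for $\omega$ if and only if $z(t+\cdot)$ is a slow solution for $\theta_t\omega$.

*Measurability.* Use Step 3 with $z(0)=(x_0,0)$ and $T=0$. By uniqueness, the whole sequence $y_{N,0}(0)$ converges to $H_\varepsilon(\omega,x_0)$. Let $\eta_N(\omega)$ be the first point $\eta$, in a fixed enumeration of $\mathbb Q^{n_2}$, with $|Y_{-N}(\eta)-\sigma\omega(-N)|<1/N$. It is measurable, and by (7) it lies within $1/N$ of $y_{N,0}(0)$. So $H_\varepsilon(\cdot,x_0)=\lim\eta_N$ is measurable. This completes (a).

### Step 5. The singular limit

Let $z^0=(x_0,y^0)$ be the slow solution over $x_0$ for $\varepsilon=0$. As a test path for parameter $\varepsilon$, it has defects $r_1=\varepsilon|f_1(z^0)|$ and $r_2=0$. So (10) gives

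$$
|H_\varepsilon(\omega,x_0)-H_0(\omega,x_0)|\le\varepsilon\ell\int_{-\infty}^0e^{\lambda t}\,|Sx_0+g_1(z^0(t))|\,dt .
$$

This proves (c) when $g_1$ is bounded.

In general, $z^0$ is *subexponential*, meaning $O(e^{\delta|t|})$ as $t\to-\infty$ for every $\delta>0$. Indeed, for $\varepsilon=0$ part (a) holds with any $\delta\in(0,\gamma)$ in place of $\gamma$, and by uniqueness it yields the same solution. Since $\lambda>\gamma$ and $\ell<K/(c-\gamma)$, the right side above is again $O(\varepsilon)$. This proves (c).

For (d), put $A(t)=D_xg_2(z^0(t))$ and $B(t)=D_yg_2(z^0(t))$. Both have norm at most $K$. Since $\langle(F+B)v,v\rangle\le-c|v|^2$, the propagator $\Psi$ of $v'=(F+B)v$ satisfies $|\Psi(t,s)|\le e^{-c(t-s)}$ for $t\ge s$. Define

$$
x^1(t)=\int_0^tf_1(z^0(s))\,ds,\qquad y^1(t)=\int_{-\infty}^t\Psi(t,s)A(s)x^1(s)\,ds,\qquad h^1=y^1(0). \tag{11}
$$

Then $z^1=(x^1,y^1)$ is subexponential and $(y^1)'=Fy^1+Ax^1+By^1$. The slow test path $p=z^0+\varepsilon z^1$ has $p(0)=(x_0,H_0+\varepsilon h^1)$. Its defects are

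$$
\begin{aligned}
r_1&=\varepsilon|f_1(p)-f_1(z^0)|\le C\varepsilon^2\|z^1\|,\\
r_2&=|g_2(p)-g_2(z^0)-\varepsilon Dg_2(z^0)z^1|\le C\varepsilon^2\|z^1\|^2 .
\end{aligned}
$$

Now (10) gives (d), and the Theorem is proved. ∎

## 4. Recovering the statements of [1]

The statements of [1] use the stationary Ornstein–Uhlenbeck variable

$$
\xi(\omega)=\int_{-\infty}^0e^{-Fs}\,d\omega(s)=F\int_{-\infty}^0e^{-Fs}\omega(s)\,ds
$$

and its rescaling $\eta^{1/\varepsilon}(\omega)=\xi(\omega_\varepsilon)$. The process

$$
\xi(\theta_t\omega)=\omega(t)+F\int_{-\infty}^te^{F(t-s)}\omega(s)\,ds
$$

solves $d\xi=F\xi\,dt+d\omega$ and grows at most linearly.

Subtracting $(0,\sigma\xi(\theta_t\omega))$ turns (2) into the random ODE of [1, §5]. This changes neither slowness nor differences of solutions. The manifolds of [1] are defined as the sets of initial values of slow solutions of that ODE, or of its version in the original time. Their graph maps are therefore

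$$
\tilde h^\varepsilon=H_\varepsilon-\sigma\xi,\qquad h^0=H_0-\sigma\xi,\qquad
\hat h^\varepsilon(\omega,\cdot)=\tilde h^\varepsilon(\omega_\varepsilon,\cdot),
$$

and the graph map for (1) itself is $h^\varepsilon(\omega,\cdot)=H_\varepsilon(\omega_\varepsilon,\cdot)$.

These graphs are random sets, because the distance from a point to a graph is an infimum over rational $x_0$. Invariance in the original time follows from $(\theta_t\omega)_\varepsilon=\theta_{t/\varepsilon}\omega_\varepsilon$. Since $\gamma<a$, variation of constants shows that the slow solutions of the random ODE are exactly the slow solutions of the integral equations in [1]. It also gives the integral formulas stated there for the graph maps and for $h^1$.

**Theorems 1–4 and Corollary 1 of [1].** These follow from (a) and (b). The tracking rate in the original time is $\lambda/\varepsilon>\gamma/\varepsilon$, and by (3) the constants satisfy

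$$
\ell<\frac K{c-\gamma}\le\frac K{(a-\gamma)(1-\rho(\varepsilon))},\qquad
1+\varepsilon\ell=\Big(1-\frac{\varepsilon K}{\lambda+\varepsilon b}\Big)^{-1}\le\frac1{1-\rho(\varepsilon)} .
$$

By invariance, the tracking orbit of (1) solves the reduced equation $\bar x'=f_1(\bar x,h^\varepsilon(\theta_t\omega,\bar x))$.

**Theorems 5 and 6 of [1].** Since $\omega_\varepsilon$ has the law of $\omega$, part (c) gives

$$
\hat h^\varepsilon(\omega,x_0)\overset d=\tilde h^\varepsilon(\omega,x_0)=h^0(\omega,x_0)+O(\varepsilon),
$$

which is Theorem 5. The equality in law holds jointly in $x_0$, and the maps are uniformly Lipschitz. So $\hat h^\varepsilon\to h^0$ in distribution even as random functions, for the topology of locally uniform convergence. In the same way, (d) gives Theorem 6 when $Dg_2$ is Lipschitz.

## 5. Two examples

**The constants are optimal.** Take $n_1=n_2=1$, $S=b$, $F=-a$ and $g_2=-g_1=K(x+y)$. Differences of solutions of (2) satisfy

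$$
u'=-ku-\varepsilon Kv,\qquad v'=Ku-cv.
$$

By (3), this system has the basic solutions $e^{-\mu t}(1,\ell)$ and $e^{-\lambda t}(\varepsilon\ell,1)$. So the slow manifold has slope exactly $\ell$, and (b) holds with equality. The example also explains the choice of $P$ and $R$: they are the coordinates that diagonalize this extremal system.

**The expansion needs smoothness.** Take $n_1=n_2=1$, $S=1$, $F=-1$, $g_1=0$ and

$$
g_2(x,y)=\phi(x)=\tfrac12\int_0^x\min\{1,|s-1|^{1/2}\}\,ds .
$$

All stated hypotheses of [1, Theorem 6] hold with $K=\frac12$, and $g_2$ is even $C^1$. The slow solution over $x_0=1$ has $x(t)=e^{\varepsilon t}$. On $[0,1]$ we have $\phi(1)-\phi(x)=\frac13(1-x)^{3/2}$, so dominated convergence gives

$$
\tilde h^\varepsilon(\omega,1)=\int_{-\infty}^0e^t\phi(e^{\varepsilon t})\,dt=\phi(1)-\big(\tfrac13\Gamma(\tfrac52)+o(1)\big)\varepsilon^{3/2}.
$$

This deterministic quantity has no expansion $h^0+\varepsilon h^1+O(\varepsilon^2)$. Thus the expansion in [1] needs an additional hypothesis, such as the one in (d). Parts (a)–(c) need only (A1)–(A3).
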